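\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathsf X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Finiteness of \'etale homotopy types in algebraic families of rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
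\begin{document}
\maketitle

\begin{abstract}
We show that the affinoid spaces defined by polynomial systems of bounded size, over algebraically closed non-archimedean fields of any characteristic, have only finitely many \'etale homotopy types away from the residue characteristic $p$, and that the type is a semi-algebraic function of the coefficients.
In particular, only finitely many prime-to-$p$ fundamental groups occur.
Results of this kind were known for \'etale cohomology and for the topological spaces underlying Berkovich spaces.
We also show that the type of a sublevel set $\{|g|\le r\}$ changes at only finitely many radii, and that a small tubular neighborhood has the type of its center.
These statements come from a comparison theorem for non-abelian nearby cycles, which holds after one alteration of the base for all coefficients at once.
\end{abstract}

\section{Introduction}
This article studies how the \'etale homotopy type of a rigid analytic variety varies in an algebraic family.
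The main results are a finiteness theorem and the comparison theorem on which it rests.

\subsection{Finiteness and tubular neighborhoods}
Let $C$ be a complete algebraically closed non-archimedean field, with ring of integers $\OO_C$ and residue characteristic $p\ge0$.
For a rigid analytic variety $\X$ over $C$, let $\Pi^{p'}(\X)$ be its \'etale homotopy type, completed at the set $p'$ of primes different from $p$.
It determines the maximal prime-to-$p$ quotient of the fundamental group, and the cohomology rings, with prime-to-$p$ coefficients, of all Galois coverings of degree prime to $p$.

By Hardt's theorem \cite{Har80}, the fibers of a real semi-algebraic map have finitely many homotopy types.
Hrushovski and Loeser proved the analogue for the topological spaces underlying semi-algebraic families of Berkovich spaces \cite[Theorem 14.3.1]{HL16}.
These spaces see only a small part of the \'etale topology; a curve with good reduction, for example, is contractible.
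For \'etale cohomology in families there are the constructibility theorems of Huber \cite{Hub98}, Ito \cite{Ito20} and H.\ Kato \cite{Kat20}.

To our knowledge, the finiteness problem for the \'etale homotopy type has been open, already for the fundamental group.
The closest non-abelian results are generic base change for torsors on schemes \cite{Org03}, the spreading out of local fundamental groups from characteristic zero \cite[Theorem 4.1]{BGO17}, Lepage's comparison of the fibers of a proper polystable log fibration \cite{Lep12}, and the finite generation of the tame fundamental group of a single rigid space \cite{AHLS26}.
It would not be enough to prove constructibility for each finite group of coefficients, since the stratification could depend on the group.
We solve the problem in every characteristic, with no smoothness or properness assumption.

\begin{thm}[see Theorem \ref{constr}]\label{main}
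For all integers $n,m,d$ there are finitely many profinite spaces $H_1,\dots,H_q$ with the following property.
For every $C$ as above and all $f_1,\dots,f_m\in\OO_C[T_1,\dots,T_n]$ of degree $\le d$, the type
\[
\Pi^{p'}\bigl(\Sp C\langle T_1,\dots,T_n\rangle/(f_1,\dots,f_m)\bigr)
\]
is the $p'$-completion of some $H_i$.
The index $i$ is determined by finitely many conditions $|F|\le|G|$, where $F,G$ are polynomials over $\Z$ in the coefficients of the $f_j$, independent of $C$.
\end{thm}

Theorem \ref{constr} is more general.
It covers all separated families, morphisms between them, Milnor fibers, and valuations of any rank.
Since the list in Theorem \ref{main} does not depend on $C$, for large $p$ the same types occur in mixed and in equal characteristic (Corollary \ref{transfer}).

As an application, we control the inclusions between sublevel sets.
We write $X^\rig$ for the Raynaud generic fiber of an $\OO_C$-scheme $X$ of finite type.

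\begin{thm}[\S\ref{sec tube}]\label{breaks}
Let $X$ be a separated $\OO_C$-scheme of finite presentation, and let $g_1,\dots,g_m,h\in\OO(X)$ have no common zero on $X^\rig$.
For $r\in|C|$ put
\[
\X(r)=\{x\in X^\rig\mid |g_k(x)|\le r\,|h(x)|\text{ for all }k\}.
\]
There are $0=r_0<r_1<\dots<r_q$ in $|C|$ such that, with $r_{q+1}=\infty$, the map $\Pi^{p'}(\X(r))\to\Pi^{p'}(\X(r'))$ is an equivalence whenever $r_i\le r\le r'<r_{i+1}$.
\end{thm}

For $h=1$ and $i=0$, this says that the closed subvariety $\X(0)$ has the type of its small tubular neighborhoods.
Statements of this form are due to Abbes--Saito \cite{AS02} and Poineau \cite{Poi08} for connected components, to Huber \cite{Hub98} and Ito \cite{Ito20} for cohomology, and to Hrushovski--Loeser \cite{HL16} for the Berkovich topology.
Some of these apply to non-algebraizable spaces, which we do not treat.
The completion away from $p$ is necessary (Remark \ref{wild}).

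\subsection{Comparison result}
Let $X$ be a scheme over $Y$ and $Z\subset X$ a locally closed subset.
Let $v\colon\Spec V\to Y$ be a morphism, where $V$ is a valuation ring with algebraically closed fraction field.
The sections over $Z$ of the non-abelian nearby cycles over $V$ define a homotopy type $\Pi_v(X,Z)$.
For $V=\OO_C$ and $Z=X$, it is the type of the rigid generic fiber.

If $Y$ is regular with a normal crossings boundary, we attach a second type $\Pi_{\tau_y}(X,Z)$ to each geometric point $y$.
It is built from nearby cycles over a Kummer covering of the strict localization $Y_{(y)}$, taken along the whole boundary stratum through $y$.

\begin{thm}[Theorem \ref{comparison}]\label{intro comp}
Let $Y$ be integral, affine and of finite type over $\Z$, and let $X$ be separated and of finite type over $Y$.
After replacing $Y$ by a regular alteration with a normal crossings boundary, the following holds.
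If the generic point of $v$ is off the boundary, and the center of $v$ specializes to $y$ inside the stratum of $y$, then there is a map $\Pi_v(X,Z)\to\Pi_{\tau_y}(X,Z)$ which is an equivalence away from the characteristic of $y$.
\end{thm}

So all such $v$ centered on one stratum give the same type.
There are finitely many strata, and Theorem \ref{main} follows by noetherian induction.

For abelian coefficients, the technique of comparing nearby cycles over a valuation ring with those over a modification of a general base is due to Ito \cite{Ito20} and H.\ Kato \cite{Kat20}.
It relies on Orgogozo's theorem \cite{Org06}, whose method of descent along alterations we also use.
Our proof reduces to polystable families.
There we write the nearby cycles with any coefficients as the homotopy invariants of a constant sheaf on an infinite Kummer covering.
This formula gives both base change and constancy along the strata.
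Descent only reaches a finite range of degrees, and a bound on cohomological dimension takes care of the rest.

\subsection{Organization of the article}
The types $\Pi_v(X,Z)$ are defined in \S\ref{sec def}.
The geometric input is collected in \S\ref{sec poly}, and Theorem \ref{intro comp} is proved in \S\ref{sec comp}.
Theorems \ref{main} and \ref{breaks} are proved in \S\ref{sec constr} and \S\ref{sec tube}.

\paragraph{Convention}
Schemes are quasi-compact and quasi-separated, and $T_{(x)}$ is the strict localization of $T$ at a geometric point $x$.
Sheaves are truncated \'etale sheaves of spaces.
A space and the associated constant sheaf have the same name, and pullbacks are often omitted from the notation.

\section{Homotopy types of tubes}\label{sec def}
\subsection{Review of non-abelian \'etale cohomology}\label{review}
Let $\LL$ be a set of primes.
An \emph{$\LL$-number} is a product of primes in $\LL$.
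A space is \emph{$\LL$-finite} if it is truncated, has finitely many components, and its homotopy groups are finite with orders $\LL$-numbers.
The letter $K$ always denotes such a space.

A \emph{pro-$\LL$ space} $\Pi$ is a functor $K\mapsto\Pi(K)$ to spaces which preserves finite limits.
A map $\Pi'\to\Pi$ is a natural transformation $\Pi(K)\to\Pi'(K)$.
Completion at a subset of $\LL$ is restriction of the functor.
For a scheme or a rigid space $T$, the completed \'etale homotopy type is $\Pi^\LL(T)\colon K\mapsto\Gamma(T,K)$.
This defines \emph{$\LL$-equivalences} and \emph{$\LL$-contractible} schemes.

All our sheaves arise from constant sheaves $K$ by pullbacks, direct images and finite limits.
The homotopy groups of their stalks are therefore locally finite; that is, they are torsion sheaves.
We use the following facts.
\begin{itemize}
\item[(a)] Global sections turn cofiltered limits of schemes with affine transition maps into filtered colimits.
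Equivalences of sheaves are detected on stalks.
\item[(b)] The direct image of a torsion sheaf by a proper morphism commutes with base change \cite[Corollary 2.31]{HHW}.
By (a), the same holds for integral morphisms.
\item[(c)] If $\LL$ is invertible on the base, any direct image of $K$ commutes with pro-smooth base change \cite[Corollary 2.30]{HHW}.
\item[(d)] We have $\Gamma(T,K)=\Tot\Gamma(T_\bullet,K)$ if $T_\bullet\to T$ is a proper hypercovering, or the \v Cech nerve of a surjective integral morphism \cite[\S3]{HHW}.
A totalization of $N$-truncated objects is a finite limit involving only the degrees $\le N+1$.
In particular, it commutes with pullback.
\item[(e)] Let $B$ be a ring, $\varpi\in B$, and $j\colon\Spec B[1/\varpi]\to\Spec B$.
With $B^h$ and $\widehat B$ the $\varpi$-adic henselization and completion, \cite[Corollaries 2.34, 2.36]{HHW} give
\[
\Gamma(\Spec B/\varpi,\,j_*K)\simeq\Gamma(\Spec B^h[1/\varpi],K)\simeq\Gamma(\Spec\widehat B[1/\varpi],K).
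\]
\item[(f)] Let $G$ be a finite group and $A$ a finite $G$-module, whose orders are $\LL$-numbers.
Given a point of $\Pi(BG)$, let $H^i(\Pi,A)$ be $\pi_0$ of the fiber of $\Pi((B^iA)_{hG})\to\Pi(BG)$ over it.
For $\Pi^\LL(T)$, this is the \'etale cohomology of the associated local system.
By induction on Postnikov towers, a map of pro-$\LL$ spaces is an equivalence if it is an equivalence on $1$-truncated $K$ and is bijective on all groups $H^i(-,A)$ (cf.\ \cite[Theorem 4.3]{AM69}).
\end{itemize}

\subsection{Tubes over general bases}
\begin{defn}
Let $Y$ be a noetherian scheme.
A \emph{pair} $(X,Z)$ over $Y$ is a separated $Y$-scheme $X$ of finite type with a reduced locally closed subscheme $Z$.
A morphism of pairs is a $Y$-morphism $X\to X'$ sending $Z$ into $Z'$.

A \emph{frame} over $Y$ is a diagram $\sigma=(S_0\to S\gets S_1)$ of affine $Y$-schemes.
With $j\colon X_{S_1}\to X_S$ the induced morphism, the \emph{type of the tube} of $Z$ is the pro-$\LL$ space
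\[
\Pi^\LL_\sigma(X,Z)\colon K\longmapsto\Gamma(Z_{S_0},\,j_*K).
\]
\end{defn}

It is covariant in the frame and in the pair.
It does not change when $X$ is replaced by an open neighborhood of $Z$.

\begin{exa}\label{valued}
A \emph{valued point} of $Y$ is a morphism $v\colon\Spec V\to Y$, where $V$ is a valuation ring with algebraically closed fraction field.
Such a ring is strictly henselian.
Let $s$ and $\eta$ be its closed and generic points, and let $p(v)$ be the characteristic of $s$.
The image of $s$ is the \emph{center} of $v$.
We write $v$ also for the frame $(s\to\Spec V\gets\eta)$.

If $V$ is a field, then $\Pi^\LL_v(X,Z)=\Pi^\LL(Z_s)$.
If $Z_s$ is a single point $x$, then $\Pi^\LL_v(X,Z)$ is the type of the Milnor fiber $(X_V)_{(x)}\times_V\eta$.
\end{exa}

\begin{lem}\label{rigid}
If $V=\OO_C$, then $\Pi^\LL_v(X,X)\simeq\Pi^\LL((X_V)^\rig)$, naturally in $X$.
\end{lem}
\begin{proof}
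Both sides satisfy Zariski descent, so it suffices to give a natural equivalence for $X_V=\Spec B$.
Let $\varpi$ be a pseudo-uniformizer.
The schemes $X_s$ and $\Spec B/\varpi$ have the same \'etale topos.
By (e), the left side is then the type of $\Spec\widehat B[1/\varpi]$.
This scheme and $\Sp\widehat B[1/\varpi]$ have the same finite \'etale coverings.
Corresponding coverings have the same cohomology with constant finite coefficients \cite[Corollary 3.2.2]{Hub96}.
The Hochschild--Serre spectral sequence extends this to local systems, and (f) applies.
\end{proof}

\begin{lem}\label{descent}
Let $\epsilon\colon X_\bullet\to X$ be a simplicial proper $X$-scheme which is a proper hypercovering over an open subset $U\subset Y$, and let $Z_n$ be the preimage of $Z$ in $X_n$.
If $S_1$ maps into $U$, then
\[
\Pi^\LL_\sigma(X,Z)(K)=\Tot\,\Pi^\LL_\sigma(X_\bullet,Z_\bullet)(K).
\]
\end{lem}
\begin{proof}
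By (d) we have $j_*K=\Tot\epsilon_{n*}j_{n*}K$.
Restrict to $Z_{S_0}$ and apply (b) to each $\epsilon_n$.
\end{proof}

\section{Preliminaries on polystable families}\label{sec poly}
\subsection{Polystable hypercoverings}
Let $Y$ be an integral affine scheme of finite type over $\Z$.
A \emph{regular alteration} $(Y',U')$ of $Y$ is an alteration $Y'\to Y$ with $Y'$ regular, together with the complement $U'$ of a strict normal crossings divisor, called the boundary.
By de Jong \cite[Theorems 4.1, 8.2]{dJ96}, any alteration with a dense open subset is dominated by a regular one.

\begin{defn}\label{polystable}
A pair $(X,Z)$ over $Y'$ is \emph{polystable} over $(Y',U')$ if $X$ is proper and the following holds \'etale locally on $X$ and $Y'$.
The scheme $X$ is \'etale over
\[
P=\Spec\OO_{Y'}[t_{ij},u_k]\Big/\Bigl(\prod_{j=1}^{n_i}t_{ij}-a_i\Bigr)_i ,
\]
where $n_i\ge1$ and the $a_i\in\OO_{Y'}$ are invertible on $U'$.
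Moreover $Z=\{m_1=0,\ m_2\ne0\}$, where each of $m_1,m_2$ is zero or a monomial in the $t_{ij}$ and $u_k$.
\end{defn}

This property is stable under disjoint unions, and under base change to a regular alteration dominating $(Y',U')$.

\begin{lem}\label{hyper}
Let $(X,Z)$ be a pair over $Y$ with $X$ proper, and let $N\ge0$.
There are a regular alteration $(Y',U')$ and a simplicial proper $X_{Y'}$-scheme $X_\bullet$, which is a proper hypercovering over $U'$, such that $(X_n,Z_n)$ is polystable for $n\le N$.
\end{lem}
\begin{proof}
We use semistable reduction by alterations, which combines \cite[Theorem 4.3.1]{Tem17} with \cite[\S4]{ALT}.
It applies to a proper dominant morphism of integral schemes of finite type over $\Z$, together with a proper closed subset of the source.
After altering source and target, both are regular and carry normal crossings divisors, and the divisor on the source contains the preimage of the given subset.
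The morphism is then log smooth, and its maps on characteristic monoids are products of diagonals $\N\to\N^{n_i}$ and of a map $0\to\N^h$.
In \cite{ALT} the new target may be a root stack.
It has a finite covering by a scheme \cite[Theorem 2.7]{EHKV}, so we can pull the morphism and its log structures back to a regular alteration.

Such a morphism has the local form of Definition \ref{polystable}.
Indeed, lift the bases of the monoids to sections $a_i,t_{ij},u_k$ of the log structures, and change $t_{i1}$ by a unit so that $\prod_jt_{ij}=a_i$.
The forms $\mathrm{dlog}\,t_{ij}$ $(j>1)$ and $\mathrm{dlog}\,u_k$ have independent residues.
So the strict morphism to $P$ is smooth \cite[Proposition 3.12]{Kat89}, and further coordinates $u_k$ make it \'etale.

Now let $N=0$.
Alter $Y$ so that the components of the generic fiber of $X$ are geometrically irreducible, and discard the components of $X$ which do not dominate $Y$.
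Treat the remaining reduced components one at a time.
After blowing up, each of $\overline Z$ and $\overline Z\setminus Z$ induces on the component either the whole component or the support of a Cartier divisor.
Apply semistable reduction to the union of these divisors.
Their equations become monomials times units, so the resulting pair is polystable.
The disjoint union of these pairs surjects onto $X_{Y'}$ over a dense open subset.

For general $N$, use the split construction of \cite[6.2.5]{Del74}.
Given $X_{\le n}$, apply the case $N=0$ to the term of degree $n+1$ of its coskeleton.
Define $X_{n+1}$ as the disjoint union of the result and the degenerate summands.
The earlier terms remain polystable over the new base.
Finally, take the coskeleton of $X_{\le N}$.
\end{proof}

\subsection{Purity}
We say that a function \emph{has roots} if it has a compatible system of $N$-th roots for all $\LL$-numbers $N$.
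For a log scheme $T$, let $T^\circ$ be the open subset where the log structure is trivial.

\begin{lem}\label{purity}
Let $T=\varprojlim T_\lambda$ be a cofiltered limit of affine log regular schemes, with $\LL$ invertible on $T$.
Let $j\colon T^\circ=\varprojlim T_\lambda^\circ\to T$.
Assume that, for each $\lambda$ and each geometric point $x$ of $T$, the group $\overline M{}^\gp_{T_\lambda,x}$ is generated by functions which have roots on $T_{(x)}\times_TT^\circ$.
Then $K\to j_*K$ is an equivalence.
\end{lem}
\begin{proof}
Put $W_\lambda=(T_\lambda)_{(x)}^\circ$ and $W=\varprojlim W_\lambda=T_{(x)}\times_TT^\circ$.
We must show that $W$ is $\LL$-contractible.
The purity theorems of Fujiwara and K.\ Kato \cite[Theorems 7.4, 7.6]{Ill02} describe the connected scheme $W_\lambda$.
Its tame coverings are Kummer coverings, and for $\ell\in\LL$ the ring $H^*(W_\lambda,\Z/\ell)$ is the exterior algebra on the Kummer classes of $\overline M{}^\gp_{T_\lambda,x}$.
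The same holds for its finite Kummer coverings.
Let $\widetilde W_\lambda\to W_\lambda$ be obtained by extracting all roots of a basis of $\overline M{}^\gp_{T_\lambda,x}$.
All these coverings and classes die in the limit, so $\widetilde W_\lambda$ is $\LL$-contractible by (f).

By assumption, we can choose the basis so that $W\to W_\lambda$ factors through $\widetilde W_\lambda$.
Then $\Gamma(W_\lambda,K)\to\Gamma(W,K)$ factors through $K$, compatibly with the constant sections.
By (a), the map $K\to\Gamma(W,K)$ is surjective on $\pi_0$ and on all homotopy groups.
It also has a retraction, because $W$ is a cofiltered limit of nonempty affine schemes and so has a geometric point.
\end{proof}

The next lemma is well known.

\begin{lem}\label{limit}
Let $V$ be a valuation ring with algebraically closed fraction field.
Then $\Spec V$ is a cofiltered limit of regular affine schemes $B_\lambda$ with strict normal crossings divisors, such that $\OO(B_\lambda)\subset V$ and $\eta=\varprojlim B_\lambda^\circ$.
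\end{lem}
\begin{proof}
Let $R\subset V$ be a finitely generated subring and $0\ne g\in R$.
Choose a regular alteration of $\Spec R$ whose boundary contains the zeros of $g$.
Its function field embeds into that of $V$, so $\Spec V$ lifts to it by properness.
Take an affine neighborhood of the center.
As $(R,g)$ varies, these neighborhoods form the required system.
\end{proof}

\begin{lem}\label{abh}
Let $S_0$ be a regular strictly local scheme on which $\LL$ is invertible, and let $s\to S_0$ be any geometric point.
Let $E=\A^a\times\G_m^b$ over $S_0$, and let $x$ be a geometric point of its closed fiber.
Let $W\subset E_{(x)}$ be the complement of some of the coordinate hyperplanes of $\A^a$.
Then $W\times_{S_0}s\to W$ is an $\LL$-equivalence.
\end{lem}
\begin{proof}
We may assume that the hyperplanes pass through $x$.
Extract all roots of their coordinates to get $\widetilde E\to E$.
The preimage $R$ of $E_{(x)}$ is strictly local and pro-smooth over $S_0$.
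The preimage $\widetilde W$ of $W$ is a torsor over $W$ under a profinite group.
By (a) and (d), it suffices to show that $\widetilde W$ and $\widetilde W_s$ are $\LL$-contractible.
Lemma \ref{purity}, applied to $\widetilde E$ and to $\widetilde E_s$, shows that they are $\LL$-equivalent to $R$ and $R_s$.
The scheme $R$ is strictly local, and (c) for $s\to S_0$ gives $\Gamma(R_s,K)=\Gamma(s,K)=K$.
\end{proof}

\section{The comparison theorem}\label{sec comp}
\subsection{Frames along strata}
Let $(Y',U')$ be a regular alteration.
A \emph{stratum} is a connected component of the locus lying on a given set of boundary components and on no others.
The strata are regular and irreducible, and they form a finite partition of $Y'$.

\begin{const}\label{tau}
Let $y$ be a geometric point of a stratum $Y'_\alpha$, with $\LL$ invertible at $y$.
Let $\pi_1,\dots,\pi_c$ be local equations of the boundary components through $y$.
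Put
\[
S=\varprojlim_NY'_{(y)}[\pi_1^{1/N},\dots,\pi_c^{1/N}],\qquad S_1=S\times_{Y'}U',
\]
where $N$ runs through the $\LL$-numbers.
Let $S_0\subset S$ be defined by the vanishing of all $\pi_k^{1/N}$, so that $S_0=(Y'_\alpha)_{(y)}$.
The resulting frame is denoted by $\tau_y$.

Let $v$ be a valued point of $Y'$ with generic point in $U'$, whose center lies in $Y'_\alpha$ and specializes to $y$.
Then there is a morphism of frames $v\to\tau_y$.
Indeed, $s$ lifts to $S_0$.
As $V$ is henselian, this extends to a lift $\Spec V\to Y'_{(y)}$.
A choice of roots of the $\pi_k$ in $V$ then gives a lift to $S$.
\end{const}

\subsection{The polystable case}
\begin{prop}\label{poly}
If $(X,Z)$ is polystable over $(Y',U')$, then every morphism $v\to\tau_y$ of frames over $Y'$, with $v$ a valued point, induces an equivalence $\Pi^\LL_v(X,Z)\to\Pi^\LL_{\tau_y}(X,Z)$.
\end{prop}
\begin{proof}
Let $j\colon X_{S_1}\to X_S$ and $j_v\colon X_\eta\to X_V$.
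The map to be studied is the composite
\begin{equation}\label{two maps}
\Gamma(Z_{S_0},j_*K)\longrightarrow\Gamma(Z_s,j_*K)\longrightarrow\Gamma(Z_s,j_{v*}K).
\end{equation}

\emph{Step 1: a local formula.}
Since $X$ is proper, $X_S$ is covered by charts as in Definition \ref{polystable} around points of the closed fiber.
From now on $P$ denotes the base change to $S$ of the target of such a chart.
Each $a_i$ is a unit of $Y'_{(y)}$ times a monomial in the $\pi_k$, so it has roots on $S$.
Choose them, and put
\[
P_N=\Spec\OO(S)[t_{ij}^{1/N},u_k]\Big/\Bigl(\prod_jt_{ij}^{1/N}-a_i^{1/N}\Bigr)_i,\qquad P_\infty=\varprojlim_NP_N.
\]
The morphism $P_\infty\to P$ is integral.
The profinite group
\[
G=\varprojlim_N\prod_i\ker(\mu_N^{n_i}\to\mu_N)
\]
acts on $P_\infty$, and makes it a $G$-torsor over $P_{S_1}$.

Both $S$ and $\Spec V$ are limits of regular schemes $B_\lambda$ with normal crossings boundaries, and the limits of the $B^\circ_\lambda$ are $S_1$ and $\eta$.
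For $S$ this is the definition, and for $V$ it is Lemma \ref{limit}.
For large $\lambda$, the equations of $P_N$ define a scheme over $B_\lambda$.
It is a base change of a product of multiplication maps $\A^{n_i}\to\A^1$ and of an affine space.
These maps are log smooth and saturated.
So this scheme is log regular \cite[Theorem 8.2]{Kat94}, and its log structure is trivial exactly over $B_\lambda^\circ$.
Its groups $\overline M{}^\gp$ are generated by the $t_{ij}^{1/N}$ and by local equations of the boundary components of $B_\lambda$.
All these functions acquire roots in the limit.
Hence Lemma \ref{purity} gives $j_*K=K$ on $P_\infty$, and $j_{v*}K=K$ on $P_\infty\times_S\Spec V$.

Let $q_n\colon P_\infty\times G^n\to P$ be the projections from the simplicial scheme of the action.
Over $S_1$ this is a \v Cech nerve.
Thus (a) and (d) give compatible equivalences
\begin{equation}\label{formula}
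j_*K=\Tot q_{n*}K\ \text{ on }P,\qquad j_{v*}K=\Tot (q_{n,V})_*K\ \text{ on }P_V.
\end{equation}

\emph{Step 2: the second map of \eqref{two maps}.}
The $q_n$ are integral and the totalizations are finite limits.
By (b) and \eqref{formula}, the pullback of $j_*K$ to $X_V$ is therefore $j_{v*}K$.

\emph{Step 3: the first map of \eqref{two maps}.}
Consider the direct images on $X_{S_0}$ of the restrictions of $j_*K$ to $Z_{S_0}$ and to $Z_s$.
The scheme $X_{S_0}$ is proper over the strictly local scheme $S_0$.
By (b), it suffices to compare the stalks of these two sheaves at a geometric point $x$ of the closed fiber.
Put $Q=(X_{S_0})_{(x)}$ and $W=Z\times_XQ$.
The map on stalks is $\Gamma(W,j_*K)\to\Gamma(W_s,j_*K)$.
By \eqref{formula} and (b),
\[
\Gamma(W,j_*K)=\Tot\Gamma\bigl((W\times_PP_\infty)\times G^n,K\bigr),
\]
and likewise for $W_s$.
Put $W_N=W\times_PP_N$.
By (a), we are reduced to proving that $(W_N)_s\to W_N$ is an $\LL$-equivalence for every $N$.

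The scheme $Q\times_PP_N$ is finite over $Q$.
So it is a disjoint union of strict localizations of $(P_N)_{S_0}$ at points $x'$ of the closed fiber, and we may work on one of them.
On $S_0$, each $a_i^{1/N}$ is zero or a unit.
Call \emph{face} a nonempty closed subscheme of $(P_N)_{S_0}$ defined by the vanishing of a set of coordinates which contains some $t_{ij}^{1/N}$ for every $i$ with $a_i^{1/N}=0$.
A face is isomorphic to $\A^a\times\G_m^b$ over $S_0$.
On it, each of the functions $t_{ij}^{1/N},u_k$ is zero, a unit, or a coordinate of $\A^a$.
Nonempty intersections of faces are faces, and $\{m_1=0\}$ is a union of faces.

It follows that the part of $W_N$ over $x'$ has a finite closed covering whose nonempty intersections are of the form $E_{(x')}\setminus\{m_2=0\}$, with $E$ a face.
Lemma \ref{abh} applies to each of them, and (d) for this covering finishes the proof.
\end{proof}

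\subsection{The general case}
\begin{thm}\label{comparison}
Let $Y$ be an integral affine scheme of finite type over $\Z$, and let $(X,Z)$ be a pair over $Y$.
There is a regular alteration $(Y',U')$ with the following property.
Let $y$ be a geometric point of $Y'$, let $\LL$ be invertible at $y$, and let $v\to\tau_y$ be a morphism of frames over $Y'$ with $v$ a valued point.
Then $\Pi^\LL_v(X,Z)\to\Pi^\LL_{\tau_y}(X,Z)$ is an equivalence.
\end{thm}
\begin{proof}
By Nagata's theorem we may assume that $X$ is proper.
Let $e$ be the sum of $\dim Y$ and the largest dimension of a fiber of $X$, and put $N=4e+2$.
Choose $(Y',U')$ and $X_\bullet$ as in Lemma \ref{hyper}, polystable in degrees $\le N+1$.
By Lemma \ref{descent} and Proposition \ref{poly}, our map is an equivalence on all $N$-truncated $K$.
In particular, it is bijective on $H^i(-,A)$ for $i\le N$.
By (f), it remains to prove that $H^i(\Pi^\LL_\sigma(X,Z),A)=0$ for $i>N$, where $\sigma=(S_0\to S\gets S_1)$ is $v$ or $\tau_y$.

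For $\ell\in\LL$, the scheme $Z_{S_0}$ and the schemes $M_x=(X_S)_{(x)}\times_SS_1$ have $\ell$-cohomological dimension $\le2e+1$.
Indeed, for $\sigma=v$ they are limits of varieties of dimension $\le e$ over algebraically closed fields.
For $\sigma=\tau_y$ they are limits of schemes of finite type over $\Z[1/\ell]$ of dimension $\le e$, on which $-1$ is a square if $\ell=2$.
So \cite[X, 4.3 and 6.2]{SGA4} applies.

By definition, $H^i(\Pi^\LL_\sigma(X,Z),A)=\pi_0\Gamma(Z_{S_0},F)$, where $F$ is the fiber of $j_*(B^iA)_{hG}\to j_*BG$ over the given section on $Z_{S_0}$.
The sheaf $F$ is pointed, and $\pi_kF$ has stalks $H^{i-k}(M_x,A)$.
For $i>N$, we get $\pi_kF=0$ for $k\le2e+1$.
Hence $H^k(Z_{S_0},\pi_kF)=0$ for all $k$.
As $F$ is truncated, $\Gamma(Z_{S_0},F)$ is connected.
\end{proof}

\section{Constructibility}\label{sec constr}
\subsection{Alteration and finiteness}
Let $Y=\Spec R$ be of finite type over $\Z$.
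A class of valued points of $Y$ is \emph{semi-algebraic} if it is defined by a finite Boolean combination of conditions $|F|\le|G|$ with $F,G\in R$.

\begin{thm}\label{constr}
Let $\varphi\colon(X,Z)\to(X',Z')$ be a morphism of pairs over $Y$.
There are a partition of the valued points of $Y$ into semi-algebraic classes $D_1,\dots,D_q$, and valued points $v_1,\dots,v_q$, with the following property.
For $v\in D_i$ and $p=p(v)$, we have $p(v_i)\in\{0,p\}$, and the arrows $\Pi^{p'}_v(\varphi)$ and $\Pi^{p'}_{v_i}(\varphi)$ are equivalent.
\end{thm}
\begin{proof}
It suffices to find a finite covering by such classes.
A valued point factors through the reduced closure of the image of its generic point.
By noetherian induction, we may therefore assume that $Y$ is integral, and treat only those $v$ whose generic point lies in a dense open subset $U$.

Apply Theorem \ref{comparison} to the disjoint union of the two pairs.
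Choose $U$ so that its preimage in $Y'$ is finite over $U$ and contained in $U'$.
Every $v$ under consideration lifts to $Y'$, by the valuative criterion.
For each stratum $Y'_\alpha$, let $D_\alpha$ consist of those $v$ having a lift centered on $Y'_\alpha$.
Using a finite affine covering of $Y'$, one sees that this is a first order condition.
Since the lifts correspond to the points of a finite fiber, the condition is invariant under extension of algebraically closed valued fields, trivially valued ones included.
So $D_\alpha$ is semi-algebraic by quantifier elimination \cite{Rob56}.

Choose a valued point $v_\alpha$ of $Y'$ which lies over the generic point of $Y'$ and is centered at the generic point of $Y'_\alpha$.
Let $v\in D_\alpha$, and let $y$ be the center of a lift in $Y'_\alpha$.
Then $p(v_\alpha)\in\{0,p\}$.
Construction \ref{tau} with $\LL=p'$ gives morphisms of frames $v\to\tau_y\gets v_\alpha$.
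By Theorem \ref{comparison}, they induce equivalences for both pairs, and these are compatible with $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the affine space over $\Z$ of coefficients of $f_1,\dots,f_m$, and let $X\subset\A^n_Y$ be the universal zero locus.
Apply Theorem \ref{constr} to the identity of $(X,X)$.
Let $H_i$ be $\Pi^\LL_{v_i}(X,X)$, with $\LL$ the set of all primes.
Lemma \ref{rigid} gives the result.
\end{proof}

\subsection{Two consequences}
\begin{cor}\label{transfer}
Fix $n,m,d$ and a field $C_0$ of residue characteristic zero.
For all sufficiently large $p$ and every $C$ of residue characteristic $p$, the types occurring in Theorem \ref{main} over $C$ are exactly the $p'$-completions of those occurring over $C_0$.
\end{cor}
\begin{proof}
The theory of algebraically closed nontrivially valued fields of residue characteristic zero is complete \cite{Rob56}.
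By compactness, for large $p$ the class $D_i$ has an $\OO_C$-point if and only if it has an $\OO_{C_0}$-point.
The corresponding types are the $p'$-completion of $H_i$ and $H_i$ itself.
\end{proof}

\begin{cor}
Fix $n$, $d$ and $p$.
Consider polynomials $f\colon\A^n_k\to\A^1_k$ of degree $\le d$ with $f(0)=0$, over algebraically closed fields $k$ of characteristic $p$.
Their Milnor fibers at the origin have only finitely many $p'$-completed \'etale homotopy types.
\end{cor}
\begin{proof}
Let $Y$ parametrize $f$ and a scalar $t$, and put $X=\{f(T)=t\}$ and $Z=\{T=0\}$.
Let $V$ be the absolute integral closure of the strict henselization of $k[t]_{(t)}$.
Apply Theorem \ref{constr} and Example \ref{valued}.
\end{proof}

\section{Tubular neighborhoods}\label{sec tube}
We use the notation of Theorem \ref{breaks} and put $\LL=p'$.
For $a,b\in\OO_C$, let $X_{a,b}\subset X\times\A^m$ be defined by the equations $bg_k=ahw_k$.
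If $ab\ne0$, then $X_{a,b}^\rig=\X(|a/b|)$.
For $0\ne c\in\OO_C$, the morphism $X_{ac,b}\to X_{a,b}$ given by $w\mapsto cw$ induces the inclusion.

\begin{lem}\label{cont}
For every $r\in|C|$, the space $\Gamma(\X(r),K)$ is $\LL$-finite, and
\[
\Gamma(\X(r),K)=\varinjlim_{r'>r}\Gamma(\X(r'),K).
\]
\end{lem}
\begin{proof}
The tame fundamental group of a connected quasi-compact separated rigid space over $C$ is topologically finitely generated \cite[Theorem B]{AHLS26}.
So there are finitely many torsors under each finite group of order prime to $p$.
The cohomology groups of finite local systems of order prime to $p$ are finite \cite[Theorem 1.1.1]{Ber15}.
The first assertion follows by induction on the Postnikov tower of $K$.

For the second, we may assume that $X$ is affine.
For an $\OO_C$-algebra $B$, put $\Phi(B)=\Gamma(\Spec B^h[1/\varpi],K)$.
This functor commutes with filtered colimits, and does not change when the $\varpi$-power torsion of $B$ is killed.
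By (e), it depends only on $\widehat B[1/\varpi]$.
Write $r=|a/b|$ with $|a|<1$, and let $B_\infty$ be the colimit of the rings $\OO(X_{a',b})$ as $|a'|$ decreases to $|a|$.
By Lemma \ref{rigid}, the colimit in the statement is $\Phi(B_\infty)$.

Suppose that $r>0$.
The map $B_\infty\to\OO(X_{a,b})$ is bijective after inverting $\varpi$.
Its image contains $cw_k$ for every $c$ with $|c|<1$, so its cokernel is killed by $\varpi$.
After killing torsion, the two rings therefore have the same $\widehat B[1/\varpi]$.

Suppose that $r=0$, and take $b=1$.
In $B_\infty$, the coordinates $w_k$ of each $X_{a',1}$ are divisible by all powers of $\varpi$.
They generate the kernel of $B_\infty\to\OO(X)/(g_1,\dots,g_m)$.
So these two rings have the same completion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{breaks}]
The data $X,g_k,h$ descend to a finitely generated subring $R_0\subset\OO_C$.
Apply Theorem \ref{constr} to the morphism $X_{ac,b}\to X_{a,b}$ over $\Spec R_0[a,b,c]$.
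In each class $D_i$, take the $\OO_C$-points over $R_0$ with $abc\neq0$, and send them to $(r,r')=(|ac/b|,|a/b|)$.
The images cover the set of all $r\le r'$ in $|C^\times|$.
On each image, the arrow $\Pi^{p'}(\X(r))\to\Pi^{p'}(\X(r'))$ is constant up to equivalence.

By quantifier elimination, in logarithmic coordinates the images are Boolean combinations of half planes, bounded by finitely many lines with rational coefficients and constant terms in $\log|C^\times|$.
The lines other than the diagonal meet the diagonal in finitely many points $(r_i,r_i)$, with $r_1<\dots<r_q$ in $|C^\times|$.
Every positive real number different from the $r_i$ then lies in an open interval $J$ such that the arrows attached to all $r<r'$ in $J\cap|C^\times|$ are equivalent to one another.

We claim that these arrows are equivalences.
The finite sets $F(r)=\pi_0\Gamma(\X(r),K)$, for $r\in J\cap|C^\times|$, all have the same cardinality.
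By Lemma \ref{cont}, the map $F(r')\to F(r)$ is surjective when $r'>r$ is close to $r$.
So it is bijective for one pair $r<r'$ in $J$, and hence for all.
Now replace $K$ by the mapping space $K^L$, for a finite complex $L$.
We see that $\Gamma(\X(r'),K)\to\Gamma(\X(r),K)$ is bijective on free homotopy classes of maps from every $L$.
Both spaces have finite homotopy groups, so testing on wedges of spheres shows that this map is an equivalence.
This proves the claim.

By compactness of real intervals, the inclusion $\X(r)\to\X(r')$ is a $p'$-equivalence whenever $r_i<r\le r'<r_{i+1}$.
The colimit formula of Lemma \ref{cont} extends this to $r=r_i$, including $r_0=0$.
\end{proof}

\begin{rem}\label{wild}
Both results fail for $p>0$ without completion.
Let $0<r<r'=|a|$.
The \'etale covering $z^p-z=T/a$ of the disk of radius $r'$ is connected, and it splits over the disk of radius $r$.
So no such inclusion of disks is an equivalence of profinite types.
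For Theorem \ref{constr}, the proper smooth curves of a given genus $\ge2$ over $\overline{\mathbb F}_p$ already have infinitely many fundamental groups \cite{Tam04}.
\end{rem}

\end{document}
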